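# Weak localization in a disordered Luttinger liquid at arbitrary strength of repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the weak-localization correction to the conductivity of a spinless disordered Luttinger liquid without expanding in the interaction. For any Luttinger parameter $0<K<1$, the dephasing action is proportional to the space-time area enclosed by the interfering paths. The dephasing rate is $\tau_\phi^{-1}=\sin(\pi K)\,(T/\pi K\tau)^{1/2}$, where $\tau$ is the backscattering time. The ac correction is found explicitly. The dc correction equals $-C(K)\,e^2u\ln(\tau/\tau_\phi)/[4\pi^2(1-K)^2T]$, where $u$ is the plasmon velocity and $C(K)$ is bounded on both sides in closed form. We also obtain two-sided bounds on the Drude conductivity, which differs from its memory-function value. For $K\ll1$, the condition $\tau_\phi\sim\tau$ is reached at the classical pinning temperature, parametrically above an earlier estimate.

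## I. Introduction

In a single-channel quantum wire, interaction turns the electron gas into a Luttinger liquid, while disorder tends to localize it. At high temperature, localization first appears as a weak-localization (WL) correction to the Drude conductivity, limited by interaction-induced dephasing.

Gornyi, Mirlin, and Polyakov (GMP) [1] calculated this correction for spinless electrons to leading order in the interaction, and listed strong interaction among the open problems. For very strong repulsion, Mirlin, Polyakov, and Vinokur [2] gave a heuristic estimate of the dephasing rate. They noted that a regular derivation could be based on the third order in disorder. To our knowledge, that calculation has not been done away from weak coupling. Here we carry it out for all $0<K<1$ and resum the higher orders responsible for dephasing.

Section II recalls earlier results, and Sec. III defines the problem. Section IV sets up a real-time expansion in disorder. Section V treats the Drude conductivity and the dressed current vertex. The dephasing rate and the WL correction are derived in Sec. VI, and Sec. VII summarizes the results. Technical steps are collected in four Appendices.

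## II. Background

### A. Weak interaction

The memory-function approximation [3] gives the conductivity $\sigma_0=e^2uK\tau/\pi$, with $\tau\propto T^{2-2K}$. Throughout the paper, $\alpha\equiv1-K$. For $\alpha\ll1$, GMP showed that the leading interference process involves three impurities, and obtained

$$
\frac1{\tau_\phi}=\alpha\Big(\frac{\pi T}{\tau}\Big)^{1/2},\qquad
\Delta\sigma_{\rm wl}=-\frac{\sigma_0}{4}\Big(\frac{\tau_\phi}{\tau}\Big)^2\ln\frac{\tau}{\tau_\phi}
\simeq-\frac{e^2u}{4\pi^2\alpha^2T}\ln\frac{\tau}{\tau_\phi}. \tag{2.1}
$$

Their derivation treats the screened interaction as Gaussian noise, which requires $\alpha\ll1$. The weak-coupling theory was later extended to spinful wires [4], ladders [5], and nonequilibrium kinetics [6]. The same dephasing time was recovered in a $\sigma$-model [7].

### B. Strong interaction

At general $K$, the conductivity has been studied to first order in disorder and by the renormalization group [2,3,8]. For $K\ll1$, Ref. [2] assumed that the dephasing rate is monotonic in the interaction strength. This placed the temperature at which $\tau_\phi\sim\tau$ at $T_1\sim K^{1/3}\Delta_{\rm cl}$, where $\Delta_{\rm cl}$ is the classical pinning temperature.

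Two ideas from other contexts are used below. First, Poissonian scattering events produce dephasing that is periodic in the coupling. This is known for shot noise in interferometers and biased wires [9], and as time-domain braiding in quantum Hall edges [10]. Second, the memory function gives only a lower bound on the conductivity when the clean system has many conserved quantities [11].

## III. Disordered Luttinger liquid

### A. Formulation of the problem

We set $\hbar=u=1$ and restore $u$ in the final formulas. The Hamiltonian is $H_0+V$, with

$$
H_0=\int\!\frac{dx}{2\pi}\Big[K(\pi\Pi)^2+\frac{(\partial_x\phi)^2}{K}\Big],\qquad
V=\int\! dx\,(\mathcal U^*B+\mathcal UB^\dagger),\qquad B=\frac{e^{2i\phi}}{2\pi\lambda}. \tag{3.1}
$$

Here $\lambda$ is the cutoff length, and $\mathcal U$ is a complex Gaussian field with $\overline{\mathcal U(x)\mathcal U^*(x')}=D_b\delta(x-x')$. Angular brackets denote averages in the Gibbs state $\rho_0$ of $H_0$. In a wire of length $L\to\infty$, the total current $J=K\int\Pi\,dx$ satisfies

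$$
[J,H_0]=0,\qquad [J,B]=2KB,\qquad \langle J^2\rangle=KTL/\pi. \tag{3.2}
$$

We expand the Kubo formula in $V$. Vertices on its imaginary-time segment are tied to the initial time. They remove one long integration and are subleading in the counting of Sec. IV. To the required accuracy,

$$
\sigma(\Omega)=\frac{e^2}{TL}\int_0^\infty\! dt\,e^{i\Omega t}\,\overline{{\rm Tr}\big[Je^{-iHt}\rho_0Je^{iHt}\big]}. \tag{3.3}
$$

We work at fixed $K$ and $T\tau\gg1$. As is usual in WL theory, we select and sum the leading terms of the perturbation series and do not address its convergence.

### B. Qualitative discussion

A backscattering event shifts the phase of any interference loop that encloses it in space-time by $\pm2\pi K$. For free electrons this phase is unobservable. At weak interaction it is small modulo $2\pi$, and many events add up to the Gaussian noise of Ref. [1]. At general $K$, the Poisson statistics of the events must be kept.

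To obtain the conductivity we also need the amplitude of the loop and its coupling to the current. The latter is nontrivial because the clean liquid has infinitely many conserved quantities, and disorder mixes the current with them.

## IV. Real-time expansion in disorder

### A. Diagrammatic rules

Let $\xi=t-x$ and $\eta=t+x$. The backscattering operator factorizes into chiral parts, $B=\chi_+^\dagger(\xi)\chi_-^\dagger(\eta)$, with

$$
\langle\chi_\pm(s)\chi_\pm^\dagger(0)\rangle=g(s)=\frac1{2\pi\lambda}\Big[\frac{\pi T\lambda}{i\sinh\pi T(s-i0)}\Big]^K
=|g(s)|\,e^{-i\pi K\,{\rm sgn}(s)/2}. \tag{4.1}
$$

A vertex $j$ has charge $q_j=\pm1$, for $B$ or $B^\dagger$. It has a branch index $\mu_j=\pm1$, according to whether it multiplies the density matrix from the left or from the right, and carries the factor $-i\mu_j/2\pi\lambda$. An impurity line, of weight $D_b$, joins opposite charges at the same $x$.

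The operator order of two vertices under the trace is fixed by the branch of the earlier one. The Gaussian average over $\phi$ is therefore

$$
\prod_{t_i>t_j}\big[(2\pi\lambda)^2g(\mu_j\xi_{ij})\,g(\mu_j\eta_{ij})\big]^{-q_iq_j}, \tag{4.2}
$$

where $\xi_{ij}=\xi_i-\xi_j$ and $\eta_{ij}=\eta_i-\eta_j$.

At large separations, $|g(s)|\propto e^{-\pi KT|s|}$. For a neutral set of charges,

$$
\sum_{i<j}q_iq_j|\xi_{ij}|=-\int Q^2(\xi)\,d\xi,
$$

where $Q(\xi)$ is the total charge with $\xi_j<\xi$. Thus (4.2) is exponentially small unless the charges form neutral clusters of width $\sim1/KT$ in $\xi$, and likewise in $\eta$. We call such a cluster a *ray*. A ray containing two vertices is a *link*.

Between different rays, the moduli in (4.2) cancel by neutrality. What remains is the exact chiral correlator within each ray and, by Eq. (4.1), a phase

$$
\exp(i\pi K\mu_jq_jn_j) \tag{4.3}
$$

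for each vertex. Here $n_j$ is the total charge of the distant vertices in the future light cone of $j$. Charges on the boundary of the cone count with weight $1/2$.

A diagram with $m$ impurity lines has $3m$ integration variables. If $d$ of them remain free once the rays are formed, its weight is of order $\tau^{-m}T^{d-m}$ times an integral over these $d$ variables. Appendix C shows that $d\le m+1$ for a connected diagram. The leading diagrams have $d=m+1$.

### B. Golden Rule and spectral functions

The simplest diagram is a *pair*, in which the two ends of one impurity line lie within a time $\sim1/KT$. It describes one backscattering event. With $g_\epsilon=\int ds\,e^{i\epsilon s}g(s)$, the rate of events of each sign per unit length is

$$
w=D_b\int\! dt\,g^2(t)=D_b\int\!\frac{d\epsilon}{2\pi}\,g_\epsilon g_{-\epsilon}.
$$

Each event changes $J$ by $\pm2K$. The Golden Rule relaxation rate of the current is therefore

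$$
\frac1\tau=\frac{4K^2wL}{\langle J^2\rangle}=\frac{4\pi Kw}{T}=2KD_b(2\pi T\lambda)^{2K-2}\frac{\Gamma^2(K)}{\Gamma(2K)}. \tag{4.4}
$$

This standard expression is our definition of $\tau$.

We shall also need the retarded function

$$
G(s)=i\big[e^{-i\pi K/2}g(s)-e^{i\pi K/2}g(-s)\big]=2\sin(\pi K)\,\Theta(s)\,|g(s)|. \tag{4.5}
$$

Since $g_{-\epsilon}=e^{-\epsilon/T}g_\epsilon$, its Fourier transform obeys

$$
g_\epsilon g_{-\epsilon}=TF_\epsilon|G_\epsilon|^2,\qquad F_\epsilon=\frac1{2T[\cosh(\epsilon/T)-\cos\pi K]}. \tag{4.6}
$$

Define a rate $\gamma_\epsilon$, a normalized average $\{\cdots\}$, and a dimensionless rate $r_\epsilon$ by

$$
\gamma_\epsilon=2D_b|G_\epsilon|^2,\qquad
\{f\}=K\tau\!\int\! d\epsilon\,F_\epsilon\gamma_\epsilon f_\epsilon,\qquad
r_\epsilon=\frac{\pi\alpha}{\sin\pi K}\,K\tau\gamma_\epsilon. \tag{4.7}
$$

The integrals in Appendix A give

$$
\{1\}=\{r^{-1}\}=1,\qquad \{r^{-2}\}=Z(K)\equiv\frac{\pi\alpha\cot\pi\alpha}{1-4\alpha^2}. \tag{4.8}
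$$

## V. Drude conductivity and current vertex

### A. Kinetic equation

The Drude conductivity $\sigma_{\rm D}$ is the sum of the leading diagrams made of pairs only. A pair is short compared with $\tau$, so this sum is evolution under the Golden Rule generator. On operators commuting with $H_0$, the generator has the standard form [12]

$$
\mathcal LA=i[H',A]-\mathcal DA,\qquad
\langle A\,\mathcal DA\rangle=LD_b\int\!\frac{d\epsilon}{2\pi}\,\big([A,B]\,\big|\,[A,B]\big)_\epsilon, \tag{5.1}
$$

for Hermitian $A$. The second-order energy shift $H'$ commutes with $H_0$ and $J$, and $\mathcal D$ is symmetric. The positive form

$$
(P|Q)_\epsilon=\int d\xi\,d\eta\;e^{i\epsilon(\xi-\eta)}\langle P^\dagger(x,t)Q(0,0)\rangle
$$

is the structure factor at zero frequency and momentum $2\epsilon$. In particular, $(B|B)_\epsilon=g_\epsilon g_{-\epsilon}$.

The dressed current vertex $Y$ is defined by

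$$
Y=\int_0^\infty\! dt\,e^{\mathcal Lt}J,\qquad \mathcal LY=-J,\qquad \sigma_{\rm D}=\frac{e^2\langle YJ\rangle}{TL}. \tag{5.2}
$$

The memory-function approximation amounts to $Y=\tau J$. We do not make it. We characterize $Y$ by a transport length $l_\epsilon$:

$$
\int\! ds\,e^{i\epsilon s}\big\langle\chi_\pm(s)\,[Y,\chi_\pm^\dagger(0)]\big\rangle=l_\epsilon\,g_\epsilon,\qquad l_\epsilon\equiv K\tau\,\theta_\epsilon. \tag{5.3}
$$

The function $l_\epsilon$ is real, even, and the same for both chiralities (Appendix B). Leading diagrams are trees (Appendix C), so the two rays through a vertex are dressed independently. Hence

$$
(B\,|\,[Y,B])_\epsilon=2l_\epsilon\,g_\epsilon g_{-\epsilon}.
$$

### B. Sum rules and bounds

Three relations constrain $\theta_\epsilon$. The first is force balance. Since $H'$ commutes with $J$, Eq. (5.2) gives $\langle J^2\rangle=\langle J\mathcal DY\rangle=4K^2\tau wL\{\theta\}$. By Eq. (4.4),

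$$
\{\theta\}=1. \tag{5.4}
$$

Next, $\langle YJ\rangle=\langle Y\mathcal DY\rangle$. The Cauchy–Schwarz inequality gives $([Y,B]|[Y,B])_\epsilon\ge4l_\epsilon^2g_\epsilon g_{-\epsilon}$, so

$$
\sigma_{\rm D}/\sigma_0\ge\{\theta^2\}. \tag{5.5}
$$

Finally, $G$ remains retarded out of equilibrium. The resulting dispersion relation, derived in Appendix B, reads

$$
\sigma_{\rm D}/\sigma_0=\{\theta/r\}. \tag{5.6}
$$

Together these imply $1\le\{\theta^2\}\le\{\theta/r\}\le(Z\{\theta^2\})^{1/2}$, and therefore

$$
1\le\frac{\sigma_{\rm D}}{\sigma_0}\le Z(K). \tag{5.7}
$$

The lower bound is an instance of the general result of Ref. [11]. The upper bound is attained at weak interaction, where Appendix D gives

$$
\theta_\epsilon=r_\epsilon^{-1}+o(\alpha),\qquad
\frac{\sigma_{\rm D}}{\sigma_0}=1+\Big(4-\frac{\pi^2}{3}\Big)\alpha^2+o(\alpha^2). \tag{5.8}
$$

The memory-function formula is thus not exact even at leading order in disorder.

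## VI. Weak localization and dephasing

### A. Three-impurity Cooperon

Links form closed polygons whose corners carry alternating charges. An impurity line between adjacent corners forces the side between them to have zero length. The smallest diagram that encloses an area is therefore a hexagon with opposite corners joined.

Place the impurities at $x=-b,\,0,\,a$, with $a,b>0$. Up to a translation and a reversal of all charges, the link conditions fix the following configuration:

| Vertex | $q$ | $(x,t)$ | $(\xi,\eta)$ |
|---|---|---|---|
| 1 | $+$ | $(0,\,0)$ | $(0,\,0)$ |
| 2 | $-$ | $(a,\,a)$ | $(0,\,2a)$ |
| 3 | $-$ | $(-b,\,b)$ | $(2b,\,0)$ |
| 4 | $+$ | $(-b,\,2a+b)$ | $(2a+2b,\,2a)$ |
| 5 | $+$ | $(a,\,a+2b)$ | $(2b,\,2a+2b)$ |
| 6 | $-$ | $(0,\,2a+2b)$ | $(2a+2b,\,2a+2b)$ |

The links form the paths $1\to2\to4\to6$ and $1\to3\to5\to6$. These are the time-reversed Cooperon paths of Ref. [1]. We first assume $1/KT\ll a,b\ll\tau$.

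### B. Dephasing action

Add a pair at a point $(x,t)$ away from the rays of the hexagon. Being neutral, it does not change the phases (4.3) of earlier vertices. Its own phase is determined by $n(x,t)$, the hexagon charge in its future light cone.

Let the earlier vertex of the pair have charge $q$ and branch $\mu$, and the later one branch $\mu'$. The weight of the pair per unit area is

$$
-D_b\sum_{q,\mu,\mu'}\mu\mu'\,e^{i\pi Kq(\mu-\mu')n}\int_0^\infty\! ds\,g^2(\mu s)=-2w\,[1-\cos2\pi Kn]. \tag{6.1}
$$

Pairs on different rays are independent, so their sum exponentiates to $e^{-S}$, with

$$
S=4w\int\! dx\,dt\,\sin^2[\pi Kn(x,t)]. \tag{6.2}
$$

Between $t_1$ and $t_6$, a pair may also share a ray with the hexagon or with another pair. Each such coincidence costs a factor $\sim(a+b)/\tau$ and can be neglected.

The table shows that $n$ is nonzero in two rectangles:

- $n=1$ for $0<\xi<2b$ and $0<\eta<2a$;
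- $n=-1$ for $2b<\xi<2a+2b$ and $2a<\eta<2a+2b$.

Since $dx\,dt=d\xi\,d\eta/2$, their total area is $4ab$. Using Eq. (4.4), we obtain

$$
\boxed{\;S=\frac{4ab}{u^2\tau_\phi^2},\qquad \frac1{\tau_\phi}=\sin(\pi K)\Big(\frac{T}{\pi K\tau}\Big)^{1/2}.\;} \tag{6.3}
$$

### C. Weight of the Cooperon

Pairs later than $t_6$ convert the measured current into $Y$. Pairs earlier than $t_1$ convert $\rho_0J$ into $\rho_0X$, where $X$ is defined as in (5.2) with the adjoint generator. By time reversal, $X$ has the same $l_\epsilon$ as $Y$ (Appendix B).

*First vertex.* Its phase vanishes, because $n_1=-\frac12-\frac12+1+1-1=0$. The sum over its branch gives

$$
-i[B,\rho_0X]=-i[B,\rho_0]X+i\rho_0[X,B].
$$

The commutator $[B(t_1),\rho_0]$ has no zero-frequency component and drops out on integration over $t_1$. By Eq. (5.3), the remaining term and the links $12$ and $13$ give $2il_\epsilon\,g_\epsilon g_{-\epsilon}$.

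*Last vertex.* By cyclicity of the trace it becomes $-i[Y,B^\dagger]=i[Y,B]^\dagger$. This gives another factor $2il_\epsilon$.

*Side vertices.* Each of the vertices $2,\dots,5$ has one link to a later vertex, which has the opposite charge. The other charges in its future cone add up to zero. They are $5$ and $6$ for vertex $2$, $4$ and $6$ for vertex $3$, and none for vertices $4$ and $5$. Thus $q_jn_j=-1/2$, and the branch sum gives

$$
-i\sum_\mu\mu\,e^{-i\pi K\mu/2}g(\mu s)=-G(s), \tag{6.4}
$$

where $s$ is the delay of the link relative to the light cone.

At fixed impurity positions, the six delays obey one constraint:

$$
s_{12}+s_{24}+s_{46}=s_{13}+s_{35}+s_{56}.
$$

Integration over the five relative times therefore leaves a single energy integral. One path carries $\epsilon$ and the other $-\epsilon$, so the side vertices give $G_\epsilon^2G_{-\epsilon}^2=|G_\epsilon|^4$.

Including a factor of 2 for the overall sign of the charges, we find

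$$
\begin{aligned}
\Delta\sigma_{\rm wl}&=-\frac{8e^2D_b^3}{T}\int\!\frac{d\epsilon}{2\pi}\,l_\epsilon^2\,g_\epsilon g_{-\epsilon}|G_\epsilon|^4\int\! da\,db\,e^{-S}\\
&=-\frac{e^2}{2\pi}\int\! d\epsilon\,F_\epsilon\gamma_\epsilon^3l_\epsilon^2\int\! da\,db\,e^{-S}.
\end{aligned} \tag{6.5}
$$

With Eqs. (4.7) and (6.3), this becomes

$$
\Delta\sigma_{\rm wl}=-\frac{e^2\{r^2\theta^2\}}{8\pi^2\alpha^2T}\;\frac4{\tau_\phi^2}\int\! da\,db\;e^{-4ab/\tau_\phi^2}. \tag{6.6}
$$

### D. Correction to the ac conductivity

For $1/\tau\ll\Omega\ll KT$, the current vertices need no dressing. Then $X=Y=J/p$ and $\theta=1/p\tau$, where $p=-i\Omega+0$. The duration of the hexagon supplies a factor $e^{-2p(a+b)}$. Integrating first over $b$ gives

$$
\frac4{\tau_\phi^2}\int_0^\infty\!\!\int_0^\infty\! da\,db\;e^{-2p(a+b)-4ab/\tau_\phi^2}=e^{z}E_1(z),\qquad z=p^2\tau_\phi^2,
$$

where $E_1$ is the exponential integral. For real $\Omega>0$,

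$$
\boxed{\;\Delta\sigma_{\rm wl}(\Omega)=\frac{e^2u\,C_{\rm ac}(K)}{8\pi^2(1-K)^2T}\;
\frac{e^{-\Omega^2\tau_\phi^2}\big[i\pi-{\rm Ei}(\Omega^2\tau_\phi^2)\big]}{(\Omega\tau)^2},\;} \tag{6.7}
$$

with

$$
C_{\rm ac}=\{r^2\}=\frac{\Gamma^3(2K)\,\Gamma^2(2-K)}{\Gamma^{10}(K)}\int_{-\infty}^{\infty}\!\frac{dy}{2\pi}\,\frac{|\Gamma(K/2+iy)|^8}{|\Gamma(1-K/2+iy)|^4}. \tag{6.8}
$$

Corrections to (6.7) are small in $1/\Omega\tau$ and $\Omega/KT$. Diagrams that enclose no area add a background of integer powers of these two parameters, with no structure at $\Omega\sim1/\tau_\phi$.

### E. Correction to the dc conductivity

At $\Omega=0$, the integrals in (6.6) are cut off at $a,b\sim\tau$:

$$
\frac4{\tau_\phi^2}\int_0^\tau\!\!\int_0^\tau\! da\,db\;e^{-4ab/\tau_\phi^2}=2\ln\frac\tau{\tau_\phi}+O(1).
$$

The logarithm accumulates along $ab\sim\tau_\phi^2$. There the smaller length greatly exceeds $\tau_\phi^2/\tau\ge1/\pi KT$, so the assumptions of Sec. VI A hold. Appendix C shows that the other diagrams affect only the constant added to the logarithm. Hence, for $\tau_\phi\ll\tau$,

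$$
\boxed{\;\sigma-\sigma_{\rm D}=-\frac{e^2u\,C(K)}{4\pi^2(1-K)^2T}\Big[\ln\frac{\tau}{\tau_\phi}+O(1)\Big],\qquad C(K)=\{r^2\theta^2\}.\;} \tag{6.9}
$$

The sum rules bound $C$ without a solution of the kinetic equation. From Eq. (5.4), $1=\{\theta\}^2\le\{r^2\theta^2\}\{r^{-2}\}=CZ$.

For the upper bound, write $\theta=r^{-1}+v$. Then $\{v\}=0$ and

$$
C=1+2\{(r-1)v\}+\{r^2v^2\}. \tag{6.10}
$$

Equations (5.5) and (5.6) give $\{v^2\}\le\{v(1-r^{-1})\}$. Since $\{(1-r^{-1})^2\}=Z-1$, it follows that $\{v^2\}\le Z-1$. The function $r_\epsilon$ is largest at $\epsilon=0$ (Appendix A), so $\{(r-1)^2\}\le r_0^2(Z-1)$. Applying the Cauchy–Schwarz inequality in (6.10), we arrive at

$$
\frac1Z\le C\le1+r_0(r_0+2)(Z-1),\qquad
r_0=\frac{\Gamma(2K)\Gamma(2-K)\Gamma^2(K/2)}{\Gamma^3(K)\Gamma^2(1-K/2)}. \tag{6.11}
$$

The logarithmic correction is therefore present and negative for every $0<K<1$. Two examples of the bounds are:

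| $K$ | $\sigma_{\rm D}/\sigma_0$ | $C$ |
|---|---|---|
| $3/4$ | between $1$ and $\pi/3$ | between $0.95$ and $1.18$ |
| $1/2$ | between $1$ and $\pi^2/8$ | between $0.81$ and $2.11$ |

### F. Weak vs strong interaction

For $\alpha\to0$, both bounds in (6.11) tend to unity. Equations (6.3) and (6.9) then reproduce (2.1), including the numerical coefficients, by a route independent of Ref. [1]. Moreover, Eqs. (5.8) and (6.10) give $C=1+o(\alpha^2)$. The prefactor $e^2u/[4\pi^2(1-K)^2T]$ thus has no corrections of relative order $\alpha$ or $\alpha^2$.

At fixed $T$ and $\tau$, the dephasing rate (6.3) is not monotonic in the interaction. It peaks where $\tan\pi K=2\pi K$, at $K\simeq0.37$, and falls as $(\pi KT/\tau)^{1/2}$ for $K\ll1$. The monotonicity assumed in Ref. [2] therefore does not hold.

For $K\ll1$, Eq. (16) of Ref. [2] reads $\tau=(\pi T/\Delta_{\rm cl})^2/(\pi K\Delta_{\rm cl})$. Substituting it in (6.3), we find

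$$
(\tau/\tau_\phi)^2=\pi KT\tau=\pi^2(T/\Delta_{\rm cl})^3. \tag{6.12}
$$

The condition $\tau_\phi\sim\tau$ gives $T_1\sim\Delta_{\rm cl}$, in place of $K^{1/3}\Delta_{\rm cl}$.

In the same limit $C_{\rm ac}\to5/2$ (Appendix A). The ratio $\Delta\sigma_{\rm wl}(\Omega)/\sigma_0$ then depends on $K$ only through $KT$ and $\tau$, both of which stay fixed in the classical limit. The three-impurity correction thus survives in a classical charge-density wave.

## VII. Summary

We have extended the WL theory of a spinless Luttinger liquid from weak interaction to all $0<K<1$. The dephasing rate (6.3) and the ac correction (6.7) are explicit and exact in $K$. The dc correction is given by Eq. (6.9), with the bounds (6.11). The same sum rules yield the bounds (5.7) on the Drude conductivity.

We have not obtained a closed form for the dc coefficient $C(K)$, which would require solving Eq. (5.2). Its bounds are narrow for moderate repulsion but widen without limit as $K\to0$. The constant added to the logarithm and the regime $\tau_\phi\gtrsim\tau$ also remain open.

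## Appendix A: Spectral integrals

With $y=\epsilon/2\pi T$, the Fourier transforms of (4.1) and (4.5) are beta integrals:

$$
g_\epsilon=\frac{(2\pi T\lambda)^{K-1}}{2\pi\Gamma(K)}\,e^{\pi y}\,|\Gamma(K/2+iy)|^2,\qquad
G_\epsilon=\frac{(2\pi T\lambda)^{K-1}}{\Gamma(K)}\,\frac{\Gamma(K/2-iy)}{\Gamma(1-K/2-iy)}. \tag{A1}
$$

The reflection formula gives

$$
F_\epsilon\,d\epsilon=|\Gamma(K/2+iy)\,\Gamma(1-K/2+iy)|^2\,\frac{dy}{2\pi}.
$$

For $c,c'>0$, Barnes' first lemma states that

$$
\int_{-\infty}^\infty\!\frac{dy}{2\pi}\,|\Gamma(c+iy)\Gamma(c'+iy)|^2=\frac{\Gamma(2c)\,\Gamma(2c')\,\Gamma^2(c+c')}{\Gamma(2c+2c')}.
$$

Put $\bar\gamma=2D_b(2\pi T\lambda)^{2K-2}/\Gamma^2(K)$. Choosing $c$ and $c'$ from $K/2$ and $1-K/2$ yields

$$
\int\! F\gamma\,d\epsilon=\bar\gamma\,\frac{\Gamma^4(K)}{\Gamma(2K)},\qquad
\int\! F\,d\epsilon=\frac{\pi\alpha}{\sin\pi K},\qquad
\int\!\frac F\gamma\,d\epsilon=\frac{\Gamma^4(2-K)}{\bar\gamma\,\Gamma(4-2K)}. \tag{A2}
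$$

Equations (4.4), (4.8), and (6.8) follow, together with

$$
r_\epsilon=\frac{\Gamma(2K)\Gamma(2-K)}{\Gamma^3(K)}\left|\frac{\Gamma(K/2+iy)}{\Gamma(1-K/2+iy)}\right|^2. \tag{A3}
$$

In the Euler product for this ratio, the dependence on $y$ enters through the factors

$$
\frac{(k+1-K/2)^2+y^2}{(k+K/2)^2+y^2},\qquad k=0,1,\dots
$$

For $K<1$ each factor decreases with $|y|$, so $r_\epsilon\le r_0$.

For $K\to0$, let $\zeta=2y/K$. The weight in $\{\cdots\}$ becomes $(2/\pi)(1+\zeta^2)^{-2}d\zeta$, and $r\to2/(1+\zeta^2)$. This gives $\{r^2\}\to5/2$.

## Appendix B: Dispersion relation for the current vertex

Consider the state $\rho_0(1+\kappa Y)$ with $\kappa\to0$, which is stationary under $H_0$. For either chirality, let $g^>(s)$ and $g^<(s)$ be the averages of $\chi(s)\chi^\dagger(0)$ and $\chi^\dagger(0)\chi(s)$ in this state. Their Fourier transforms are real.

Since $Y$ commutes with $H_0$, cyclicity of the trace gives

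$$
\delta g^>_\epsilon=\kappa\langle\chi\chi^\dagger Y\rangle_\epsilon,\qquad
\delta g^<_\epsilon=\kappa\,e^{-\epsilon/T}\langle\chi Y\chi^\dagger\rangle_\epsilon.
$$

Comparison with (5.3) shows that

$$
\delta\ln(g^<_\epsilon/g^>_\epsilon)=\kappa\,l_\epsilon. \tag{B1}
$$

Thus $l_\epsilon$ is real. Cyclicity also shows that the same factor $l_\epsilon$ appears for the opposite operator order in (5.3).

Three symmetries of the disorder ensemble give the remaining properties used in the text.

- The reflection $\phi(x)\to\phi(-x)$ preserves $Y$ and exchanges the chiralities.
- The map $\phi\to-\phi$ reverses $Y$ and exchanges $g^>_\epsilon$ with $g^<_{-\epsilon}$. Hence $l_\epsilon=l_{-\epsilon}$.
- Time reversal sends $Y$ to $-X$, and $g^>_\epsilon$ to $g^<_{-\epsilon}$ of the other chirality. Hence $X$ and $Y$ have the same $l_\epsilon$.

The exchange relation $\chi^\dagger(0)\chi(s)=e^{i\pi K\,{\rm sgn}\,s}\chi(s)\chi^\dagger(0)$ is an operator identity. Therefore

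$$
G=i\big(e^{-i\pi K/2}g^>-e^{i\pi K/2}g^<\big)
$$

vanishes for $s<0$ in any state. By (A1), the equilibrium $G_\epsilon$ has no zeros in the upper half-plane, so $\delta\ln G_\epsilon$ is analytic there. It vanishes at infinity, because the short-distance singularity of $g^\gtrless$ does not depend on the state.

On the real axis, the phase of $G_\epsilon$ depends only on $g^<_\epsilon/g^>_\epsilon$. Equation (B1) gives

$$
{\rm Im}\,\delta\ln G_\epsilon=-\kappa T\sin(\pi K)\,F_\epsilon l_\epsilon.
$$

The Kramers–Kronig relation then implies

$$
\delta\ln G_\epsilon\simeq\frac{\kappa T\sin\pi K}{\pi\epsilon}\int\! d\epsilon'\,F_{\epsilon'}l_{\epsilon'},\qquad \epsilon\to i\infty. \tag{B2}
$$

The same $1/\epsilon$ term follows from the short-distance expansion of $\chi(s)\chi^\dagger(0)$, whose first correction is $s$ times the chiral density. Its coefficient is therefore a state-independent multiple of the mean current $\kappa\langle YJ\rangle/L$.

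To fix this multiple, replace $Y$ by $J$, for which $l_\epsilon=K$ and $\langle J^2\rangle=KTL/\pi$. The result is

$$
\frac{\langle YJ\rangle}{TL}=\frac1\pi\,\frac{\int F_\epsilon l_\epsilon\,d\epsilon}{\int F_\epsilon\,d\epsilon},
$$

which is Eq. (5.6).

## Appendix C: Higher-order diagrams

*Counting free variables.* Split every ray into links, so that the diagram becomes a set of polygons. Call a set of polygons connected by impurity lines a *group*.

A group with $m$ lines has $2m$ link conditions on $3m$ variables. To find their linear dependences, assign a multiplier, or energy, to each link. Cancellation of the times makes the energy constant along each polygon, up to an alternating sign. Cancellation of the positions equates the energies of polygons joined by an impurity line. There is thus exactly one dependence, and the group has $m+1$ free variables: two translations and $m-1$ shape parameters.

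Joining two groups by a common ray removes one variable. A connected diagram with $m$ lines in total therefore has $d\le m+1$. Equality holds when its groups are joined into a tree. Each further condition costs a factor $\sim1/T\tau$ in the dc limit.

We choose the splitting with the largest number of groups. Then no two links of one group share a ray for generic shapes. Such an identity would be an additional dependence assigning different energies to two arcs of a polygon. Exchanging the partners of the two links would then split the group.

*Groups that enclose an area.* Let $R\ll\tau$ be the length of the longest link in a group with $m$ lines, and let $\delta$ be its distance from the nearest parallel link. The charge $n$ jumps by one across a link. For noninteger $K$,

$$
\sin^2\pi Kn+\sin^2\pi K(n+1)\ge1-|\cos\pi K|>0.
$$

Equation (6.2) therefore gives $S\gtrsim R\delta/\tau_\phi^2$.

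The distance $\delta$ is the smallest modulus among finitely many nonzero linear functions of the free variables. Dephasing thus confines one variable to an interval $\sim\tau_\phi^2/R$. Relative to $\sigma_{\rm D}$, a group of size $\sim R$ contributes at most of order

$$
\int_0^\tau\frac{dR}{R}\Big(\frac R\tau\Big)^{m-1}\min\Big(1,\frac{\tau_\phi^2}{R^2}\Big). \tag{C1}
$$

For $m=3$, which is the hexagon, this is $(\tau_\phi/\tau)^2\ln(\tau/\tau_\phi)$. For $m\ge4$ it is $O(\tau_\phi^2/\tau^2)$, without a logarithm.

A group could be much larger than $R$ if it consisted of distant polygons joined by long impurity lines. In a tree, however, only one of these polygons is connected by rays to the measured current. Take another one, together with the branches attached to it, and consider the latest vertex of this set. Its branch sum vanishes unless it lies where $n\ne0$. Such a polygon must therefore either close a loop of rays or place a vertex inside a small enclosed region. Both possibilities cost an additional small factor.

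*Diagrams without area.* At leading order these give $\sigma_{\rm D}$. Those with one lost variable are of relative order $1/T\tau\sim\tau_\phi^2/\tau^2$. For $1/KT\ll R\ll\tau$ their integrands are piecewise polynomial in the free variables, so they generate no logarithm.

*Large scales.* For $R\gtrsim\tau$, pairs on the rays make the propagation diffusive. In a one-dimensional diffusive medium with static disorder, the current correlator has an integrable $t^{-3/2}$ tail [13]. We take this standard hydrodynamic behavior as an input. This region then contributes only to the constant in (6.9). The input is not needed for Eqs. (6.3) and (6.7).

## Appendix D: Current vertex at weak interaction

Write $\chi\propto e^{i\sqrt K\varphi}$, where $e^{i\varphi}$ is a free chiral fermion with occupation numbers $n_k$. The operator $\mathcal DJ$ is proportional to $\int dx\,dt\,[B^\dagger(x,t),B(x,0)]$. Averaging over one chirality leaves, for the other,

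$$
\mathcal DJ\propto\int_0^\infty\!\frac{ds}{\sinh^{2K}\pi Ts}\int\! d\xi\;{:}\sin\!\big(\sqrt K\,[\varphi(\xi+s)-\varphi(\xi)]\big){:}\,, \tag{D1}
$$

with normal ordering relative to $\rho_0$.

The term linear in $\varphi$ gives $J/\tau$. It contains the large factor

$$
\int_0^\infty\frac{s\,ds}{\sinh^{2K}\pi Ts}\simeq\frac1{2\alpha(\pi T)^2}.
$$

The remaining terms converge at $K=1$, so to first order in $\alpha$ we may set $K=1$ in them. By refermionization, the $\xi$ integral is then proportional to $(\pi T)^{-1}\sinh(\pi Ts)\sum_k\cos(ks)\,\delta n_k$, whose linear part is $s\sum_k\delta n_k$.

Relative to $J/\tau$, the coefficient of $\delta n_k$ in $\mathcal DJ$ is therefore

$$
1+2\alpha\pi T\!\int_0^\infty\! ds\Big[\frac{\cos ks}{\sinh\pi Ts}-\frac{\pi Ts}{\sinh^2\pi Ts}\Big]
=1-2\alpha\,{\rm Re}\,\psi\Big(\frac12+\frac{ik}{2\pi T}\Big)+{\rm const}\cdot\alpha, \tag{D2}
$$

where $\psi$ is the digamma function. This is the familiar renormalization of backscattering by Friedel oscillations [14]. Its energy dependence agrees with the first-order expansion of (A3).

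At $K=1$, the difference between right- and left-mover occupations relaxes at the same rate $1/\tau$ at every energy. To first order, $l_\epsilon$ is thus inversely proportional to (D2). The normalization $\{\theta\}=\{r^{-1}\}=1$ fixes the constant, so $v=\theta-r^{-1}=o(\alpha)$. Equation (5.6) now gives

$$
\sigma_{\rm D}/\sigma_0=Z+\{v(r^{-1}-1)\}=Z+o(\alpha^2),
$$

and expanding $Z$ yields Eq. (5.8).
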